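\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\dd}{{\rm d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}

\begin{document}
\title{Zero increments in the random walk with barrier: the threshold for asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $V_n$ be the number of zero increments in the random walk with barrier $n$. Marynych and Verovkin (2014) proved a central limit theorem for $V_n$ when the tail of the step is a power with a power remainder. We treat arbitrary steps with infinite mean. To the tail we attach an exponent $\chi$ which measures the length of its almost flat stretches. If $\chi<1/2$, then $V_n$ is asymptotically normal. If $\chi>1/2$, normality fails for some step with an asymptotically equivalent tail. In particular, regular variation with index $-\alpha$, $\alpha\in(0,1]$, is sufficient by itself. In that case we also find the asymptotics of the variance and the exact order of the rate of convergence.
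\end{abstract}
\noindent {\em Keywords}: random walk with barrier, central limit theorem, Berry--Esseen bound, coupling, regular variation

\section{Introduction}

Let $\xi,\xi_1,\xi_2,\ldots$ be independent identically distributed random variables with values in $\mn$. Put $p_k:=\mmp\{\xi=k\}$ and $q(x):=\mmp\{\xi\geq x\}$, and assume throughout that $p_1>0$. The random walk with barrier $n$ discards every step that would take it to $n$ or beyond:
$$R_0^{(n)}:=0,\qquad R_k^{(n)}:=R_{k-1}^{(n)}+\xi_k1_{\{R_{k-1}^{(n)}+\xi_k<n\}}.$$
It reaches the absorbing state $n-1$ at a finite time $T_n$, and the number of its zero increments is
$$V_n:=\#\{1\le k\leq T_n: R_k^{(n)}=R_{k-1}^{(n)}\}.$$
If requests of sizes $\xi_1,\xi_2,\ldots$ are served, whenever possible, from a stock of $n-1$ units, then $V_n$ counts the refusals made before the stock runs out.

Limit laws for the number of nonzero increments were found by Iksanov and M\"ohle \cite{IM}; see also \cite{HM}. Iksanov and Negadajlov \cite{IN} showed that $V_n$ converges in law without normalization if $\me\xi<\infty$. For infinite mean they proved a weak law of large numbers when $q$ varies regularly with index $-\alpha$, $\alpha\in(0,1]$.

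For $\alpha\in(0,1)$ let $\eta$ have the beta $(1-\alpha,\alpha)$ law, let $\psi=\Gamma'/\Gamma$, and set
$$\mu_\alpha:=\me|\log\eta|=\psi(1)-\psi(1-\alpha),\qquad \sigma_\alpha^2:=\Var\log\eta=\psi'(1-\alpha)-\psi'(1).$$
Marynych and Verovkin \cite{MV} proved that
\begin{equation}\label{MV}
\frac{V_n-\mu_\alpha^{-1}\log n}{\sqrt{\sigma_\alpha^2\mu_\alpha^{-3}\log n}}\dod\mathcal N(0,1)
\end{equation}
if $q(n)=cn^{-\alpha}+O(n^{-\alpha-\varepsilon})$ and, for $\alpha\leq1/2$, also $np_n=O(q(n+1))$. A later general theorem of Alsmeyer and Marynych \cite{AM} gives \eqref{MV} when the undershoot $Y_n$ of the unrestricted walk at level $n$ is such that $\log(Y_n/n)$ is within Wasserstein distance $o((\log n)^{-1/2})$ of $\log\eta$. Both results need a limiting jump law and a rate of convergence to it.

Our results need neither. For $k\in\mn$ put
$$m(k):=\me(\xi\wedge k)=\sum_{j=1}^kq(j),\qquad G(k):=\me[\xi;\xi<k]=m(k)-kq(k).$$
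One always has $m(Lk)\leq Lm(k)$, and near equality means that $q$ is almost constant on most of $[1,Lk]$. For $\varepsilon\in(0,1/2]$ define
$$L_\varepsilon(n):=\min\{L\in\mn,\ L\geq2:\ m(Lk)\leq(1-\varepsilon)Lm(k)\text{ for all }k\leq n\},$$
which is finite and nondecreasing in $n$ and $\varepsilon$. If $\me\xi=\infty$, put
$$\chi:=\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\frac{\log L_\varepsilon(n)}{\log\log m(n)}\in[0,\infty].$$
Asymptotically equivalent tails have equivalent functions $m$, hence the same $\chi$. Write $V_n^*:=(V_n-\me V_n)/\sqrt{\Var V_n}$. Here is our main result.

\begin{thm}\label{main}
Let $\me\xi=\infty$.
\begin{itemize}
\item[\rm(a)] If $\chi<1/2$, then $V_n^*\dod\mathcal N(0,1)$, with convergence of all moments.
\item[\rm(b)] If $\chi>1/2$, there is a step law with tail $\tilde q(n)\sim q(n)$ and the same $p_1$ for which no centering and normalization make $V_n$ converge to $\mathcal N(0,1)$.
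\end{itemize}
\end{thm}

Every $\gamma>0$ occurs as a value of $\chi$: make the tail $n^{-1/2}$ constant on a sparse sequence of intervals $[k,k(\log k)^\gamma]$. So the constant $1/2$ in (a) is best possible. We do not decide the case $\chi=1/2$.

For the slowly varying tails $q(n)\sim n^{-1/(\log\log n)^a}$, $a>0$, one has $\log L_\varepsilon(n)\sim|\log(1-\varepsilon)|(\log\log n)^a$. Such a tail therefore forces asymptotic normality if and only if $a\leq1$.

The next theorem applies, by Karamata's theorem, to every step with infinite mean whose tail varies regularly with index $-\alpha$, $\alpha\in(0,1]$. Let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{rate}
If $\me\xi=\infty$ and $\limsup_{n\to\infty}nq(n)/m(n)<1$, then $\chi=0$,
$$\me V_n\asymp\Var V_n\asymp\log m(n)\quad\text{and}\quad\sup_x|\mmp\{V_n^*\leq x\}-\Phi(x)|\asymp\frac1{\sqrt{\log m(n)}}.$$
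\end{thm}

The constants can be identified for $\alpha\in(0,1]$ and, under a local assumption, for $\alpha=0$.

\begin{thm}\label{const}
In each of the following cases $V_n^*\dod\mathcal N(0,1)$.
\begin{itemize}
\item[\rm(a)] The tail $q$ varies regularly with index $-\alpha$, $\alpha\in(0,1)$. Here $\me V_n\sim\mu_\alpha^{-1}\log n$ and $\Var V_n\sim\sigma_\alpha^2\mu_\alpha^{-3}\log n$.
\item[\rm(b)] The function $m$ is unbounded and slowly varying, as happens for $\alpha=1$ and $\me\xi=\infty$. Here $\Var V_n\sim\log m(n)$ and
$$\me V_n=\log m(n)+O\Big(\sum_{k\leq n}kq(k)^2/m(k)^2\Big).$$
\item[\rm(c)] The sequence $(p_n)$ varies regularly with index $-1$. Here, with $r(k):=kq(k)/G(k)$ and the Riemann zeta function $\zeta$,
$$\me V_n\sim\frac1{\zeta(2)}\sum_{k=2}^n\frac{r(k)}k,\qquad\Var V_n\sim\frac{2\zeta(3)}{\zeta(2)^3}\sum_{k=2}^n\frac{r(k)^2}k.$$
\end{itemize}
\end{thm}

The first-order behavior of the mean for $\alpha\in(0,1]$ belongs to the law of large numbers in \cite{IN} and is not claimed as new. Part (b) shows that $(V_n-\log\log n)/\sqrt{\log\log n}\dod\mathcal N(0,1)$ whenever $q(n)\asymp1/n$. Part (c) covers $p_n\sim1/(n\log^2n)$, for which $\chi=\infty$. Thus both normal and non-normal behavior occur among the laws with $q(n)\sim1/\log n$.

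Finally, we examine the centering in \eqref{MV}.

\begin{thm}\label{center}
Let $\theta:[1,\infty)\to(0,1)$ be monotone with limit $\alpha\in(0,1)$. Suppose that for some $c>0$ and $\gamma>1/2$
$$q(n)=c\exp\Big(-\int_1^n\theta(u)\frac{\dd u}u\Big)\big(1+O((\log n)^{-\gamma})\big).$$
Then
$$\me V_n=\int_1^n\frac{\dd u}{u\mu_{\theta(u)}}+o(\sqrt{\log n}),$$
and \eqref{MV} holds if and only if $\log(n^\alpha q(n))=o(\sqrt{\log n})$. If $\theta\equiv\alpha$ and $\gamma>1$, in particular under the assumptions of \cite{MV}, the Kolmogorov distance between the two sides of \eqref{MV} is of exact order $(\log n)^{-1/2}$.
\end{thm}

The proofs do not use an approximating renewal process. They start from the observation that if the distance to the barrier is uniform on $\{1,\ldots,N\}$, then its law remains a mixture of such uniform laws at all times. This leads to a coupling of walks with different barriers, and the coupling yields a disc in which $\me e^{zV_n}$ has no zeros. Deriving normal approximation from such a disc is a known method; see \cite{DH,MS}. The induction on ratios by which we exclude zeros is in the spirit of Dobrushin \cite{Dob}.

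Section \ref{chain} introduces the underlying Markov chain and the estimates valid for all steps. Section \ref{proofs} contains the coupling and the proofs of the theorems. A smoothing lemma is deferred to the Appendix. Standard facts on regular variation, such as Potter's bounds and Karamata's theorem, are taken from \cite{BGT}.

\section{Distance to the barrier and its entrance laws}\label{chain}

Put $\lambda(k):=m(k)/k$ and $\rho:=\sup_{k\geq2}m(k)/G(k)\in[1/p_1,\infty]$. Then $q(k)\leq\lambda(k)\leq1$, $\lambda(k)\downarrow0$, and
\begin{equation}\label{lam}
\lambda(k-1)-\lambda(k)=\frac{G(k)}{k(k-1)},\qquad k\geq2.
\end{equation}
The distance $Z_t:=n-R_t^{(n)}$ is a nonincreasing Markov chain, $Z_t=Z_{t-1}-\xi_t1_{\{\xi_t<Z_{t-1}\}}$, which is absorbed at $1$. Its absorption time has all moments. We write $\me_x$ when $Z_0=x$, and $V(t):=\#\{s\leq t:\xi_s\geq Z_{s-1}\geq2\}$. Set
$$v(x):=\me V_x,\qquad f_x(z):=\me e^{zV_x}.$$
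Let $U(x,y)$, $y\geq2$, be the expected time spent in $y$ by the chain started at $x$. Let $H_a(x,\cdot)$ be the law of its first position in $[1,a]$, so that
\begin{equation}\label{HU}
H_a(x,i)=\sum_{y>a}U(x,y)p_{y-i},\qquad 1\leq i\leq a<x.
\end{equation}
The total variation distance, with values in $[0,1]$, is denoted by $\|\cdot\|$.

For functions $\varphi,g$ put
$$A[\varphi]:=\sum_{t\geq0}\varphi(Z_t)1_{\{Z_t\geq2\}},\qquad D_kg(x):=\me\big[(g(x)-g(x-\xi))^k;\xi<x\big],\qquad D:=D_1.$$
The Markov property gives $v(x)=\me_xA[q]$, $Dv=q$ on $\{2,3,\ldots\}$, and
\begin{equation}\label{kac}
\me_xA[Dg]=g(x)-g(1),\qquad\me_xA[\varphi]^2\leq2\big(\sup_y\me_yA[|\varphi|]\big)^2.
\end{equation}
Let $g(1)=0$ and $\varphi:=q-Dg$. Until absorption, the variables $V(t)-V(t-1)+g(Z_t)-g(Z_{t-1})-\varphi(Z_{t-1})$ are martingale differences. If $\mathcal M$ is their sum, then
\begin{equation}\label{dec}
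V_n=g(n)+\mathcal M+A[\varphi],\qquad\me\mathcal M^2=\me_nA[w],\quad w:=q+D_2g-\varphi^2,
\end{equation}
and $A[w]$ is the sum of their conditional variances. The choice $g=v$ shows that $\Var V_n\geq\me V_n$.

\begin{lemma}\label{basic}
The following holds for every step law.
\begin{itemize}
\item[\rm(a)] If $I$ consists of at most $d$ consecutive integers, all larger than $d$, then $U(x,I)\leq2d/G(d+1)$.
\item[\rm(b)] If $x>a\geq2d$, then $H_a(x,[1,d])\leq4\lambda(a)d/G(d+1)$.
\item[\rm(c)] The function $\bar U_N(y):=N^{-1}\sum_{x\leq N}U(x,y)$ is nonincreasing in $y\geq2$, and
\begin{equation}\label{flux}
\sum_{y>k}\bar U_N(y)\mmp\{y-k\leq\xi<y\}=1-k/N,\qquad1\leq k\leq N.
\end{equation}
Moreover, $N^{-1}\sum_{x\leq N}v(x)\geq\log m(N)-1$.
\item[\rm(d)] If $\rho<\infty$, then $(1+1/\rho)^{V(t)}m(Z_t)$ is a supermartingale.
\end{itemize}
\end{lemma}

\begin{proof}
(a) While the chain is in $I$, all steps of size at most $d$ are accepted, so their sum is at most $2d$. The expectation of this sum is $G(d+1)U(x,I)$.

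(b) A step $j$ leads from $y>a$ into $[1,d]$ only if $j>a/2$ and $y\in(j,j+d]$. Apply (a) and the bound $\mmp\{\xi>a/2\}\leq2\lambda(a)$.

(c) The map $x\mapsto x-j1_{\{j<x\}}$ preserves counting measure on $[1,N]$ if $j\geq N$. If $j<N$, it sends this measure to the sum of the counting measures on $[1,j]$ and $[1,N-j]$. Hence, for a uniform starting point, each $Z_t$ has nonincreasing weights, and so does $\bar U_N$. Both sides of \eqref{flux} equal the probability of a jump from $(k,\infty)$ into $[1,k]$. Since $\sum_{y>k}\mmp\{y-k\leq\xi<y\}=m(k)$, we get $\bar U_N(k+1)\geq(1-k/N)/m(k)$. Therefore
$$\frac1N\sum_{x\leq N}v(x)\geq\sum_{k=1}^{N-1}\Big(1-\frac kN\Big)\frac{q(k+1)}{m(k)}\geq\log m(N)-1,$$
because $\log(m(k+1)/m(k))\leq q(k+1)/m(k)\leq1/k$.

(d) From $m(x)-m(x-j)\geq jq(x)$ we get $Dm(x)\geq q(x)G(x)\geq q(x)m(x)/\rho$ for $x\geq2$, which is the required inequality.
\end{proof}

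\section{Proofs}\label{proofs}

We first study laws which satisfy, for some integer $L\geq2$ and $\varepsilon\in(0,1/2]$,
\begin{equation}\label{P}
\lambda(Lk)\leq(1-\varepsilon)\lambda(k)\quad\text{for all }k\in\mn.
\end{equation}
This is no restriction. Indeed, for $n\geq2$ the law of $\xi\wedge n$ satisfies \eqref{P} with $L=L_\varepsilon(n)$, and the truncation changes neither $V_x$ nor $m(x)$ for $x\leq n$. In statements made under \eqref{P}, the positive constants $c,C$ depend only on $\varepsilon$ and $p_1$.

Put $\beta:=\varepsilon/\log L<1$. Condition \eqref{P} implies
\begin{gather}
\lambda(x)\leq2(y/x)^\beta\lambda(y)\quad(y\leq x),\qquad\rho\leq CL,\label{decay}\\
H_a(x,[1,d])\leq8\rho(d/a)^\beta\quad(1\leq d\leq a<x).\label{skip}
\end{gather}
The first inequality follows by iteration. For the second, note that $m(x)/G(x)\leq L/p_1$ if $2\leq x<L$. If $x\geq L$ and $k=\lfloor x/L\rfloor$, then \eqref{lam} gives
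$$G(x)\geq k(\lambda(k)-\lambda(x))\geq\varepsilon k\lambda(k)\geq\varepsilon m(x)/(2L).$$
Finally, \eqref{skip} is trivial for $d>a/2$. Otherwise it follows from Lemma \ref{basic}(b), since $d/G(d+1)\leq\rho/\lambda(d)$.

The threshold $1/2$ depends on the fact that the next estimate loses only powers of $\log L$.

\begin{assertion}\label{overlap}
Under \eqref{P} there is an integer $K\geq2$ with $\log K\leq C\log^2L$ such that
$$\|H_{a_0}(x,\cdot)-H_{a_0}(x',\cdot)\|\leq1-c/\log^2L\qquad\text{for }a_0\geq2,\ x,x'\geq Ka_0.$$
\end{assertion}

\begin{proof}
{\it Choice of a level.} Put $K_0:=\lceil2(32\rho)^{1/\beta}\rceil$, so that $\log K_0\leq C\log^2L$. Let $a$ maximize $G(y)/y$ over $y\geq a_0$. Then $\lambda(a)\geq G(a)/a\geq\lambda(a_0)/\rho$, whence $a\leq K_0a_0$ by \eqref{decay}. By the strong Markov property it suffices to bound the distance between the laws $H_a$.

Let $N\geq4a$ and use \eqref{flux} with $k=2a$. By \eqref{skip} the terms with $y>K_0a$ contribute at most $8\rho(2/K_0)^\beta\leq1/4$. Monotonicity of $\bar U_N$ now gives $1/4\leq\bar U_N(2a+1)\,\me[\xi\wedge2a;\xi<K_0a]$. By the choice of $a$,
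$$\me[\xi\wedge2a;\xi<K_0a]\leq G(a)+\sum_{0\leq i<\log_2K_0}2^{1-i}G(2^{i+1}a)\leq CG(a)\log K_0.$$
Hence
\begin{equation}\label{green}
\bar U_N(y)\geq\frac c{G(a)\log^2L},\qquad2\leq y\leq2a,\quad N\geq4a.
\end{equation}

{\it Reduction to uniform starting points.} Let $b$ be even. Drive the chain $Z$ started at $x$ and the chains started at $x+d$, $1\leq d\leq b$, by the same steps. Put $O_t:=\xi_t-Z_{t-1}$, also after absorption. The chain started at $x+d$ equals $Z_t+d$ until the first time at which $0\leq O_t<d$, when it jumps to $d-O_t$.

Let $b=o_0>o_1>\cdots>o_l=0$ be the successive values of the running minimum of $b$ and the nonnegative $O_t$. The value $0$ is reached at a finite time $\tau$ because $p_1>0$. The chains with $d\in(o_i,o_{i-1}]$ make the above jump simultaneously, and they land on the points $1,\ldots,N_i$, where $N_i:=o_{i-1}-o_i$. Thus
\begin{equation}\label{pieces}
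\sum_{d=1}^bU(x+d,y)\geq\me\sum_{i=1}^lN_i\bar U_{N_i}(y).
\end{equation}

Let $J$ be the number of $t\leq\tau$ with $b/2\leq O_t<b$. If such a $t$ has $Z_{t-1}>b$, then $\xi_t=j$ for some $j>b$ and $Z_{t-1}\in(j-b,j]$. By Lemma \ref{basic}(a), these times contribute at most $2bq(b)/G(b+1)\leq2\rho$ to $\me J$. By the same lemma and \eqref{decay}, the expected number of $t\leq\tau$ with $Z_{t-1}\leq b$ is at most
$$\frac1{p_1}+\sum_{i\geq0:\,2^i<b}\frac{2\rho}{\lambda(2^i)}\leq\frac1{p_1}+\frac{8\rho}{\beta\lambda(b)}.$$
Each of these times is counted in $J$ with conditional probability at most $q(b/2)\leq2\lambda(b)$. So there is an integer $J_0\leq CL^2$, independent of $x$ and $b$, with $\mmp\{J<J_0\}\geq1/2$.

Take $b:=16J_0a$. On $\{J<J_0\}$ the numbers $N_i$ with $i\leq J_0\wedge l$ add up to at least $b/2$, and those among them which are smaller than $4a$ add up to at most $b/4$. From \eqref{HU}, \eqref{green} and \eqref{pieces} we obtain, for $x\geq a$,
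$$\frac1b\sum_{d=1}^bH_a(x+d,i)\geq\frac c{G(a)\log^2L}\sum_{y=a+1}^{2a}p_{y-i},\qquad1\leq i\leq a.$$
The measure on the right does not depend on $x$. Its mass is at least $h:=c/\log^2L$, because on summing over $i$ each $p_j$ with $j<a$ appears $j$ times.

By Lemma \ref{smooth}, the measure on the left is within $CL^3(b/x)^{\beta/3}$ of $H_a(x,\cdot)$ for $x\geq b$. Since $b\leq CL^2K_0a_0$, this error is at most $h/4$ for $x\geq Ka_0$, with a suitable $K$ satisfying $\log K\leq C\log^2L$. Hence $\|H_a(x,\cdot)-H_a(x',\cdot)\|\leq1-h/2$.
\end{proof}

The next proposition does not assume \eqref{P}.

\begin{assertion}\label{coupling}
Let $\beta,h\in(0,1]$, $M\geq1$ and an integer $K\geq2$ be such that for all $a\geq K$
\begin{itemize}
\item[\rm(i)] $H_a(x,[1,d])\leq M(d/a)^\beta$ for $1\leq d\leq a<x$;
\item[\rm(ii)] $\|H_a(x,\cdot)-H_a(y,\cdot)\|\leq1-h$ for $x,y\geq Ka$.
\end{itemize}
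Put $\delta:=h/(6\log K+6\beta^{-1}\log(3M))\leq\beta/6$. For $y\leq x$, the chains started at $x$ and $y$ can be coupled and stopped, possibly at different times, in a common state $W\leq y$ with $\me(y/W)^\delta\leq2$.
\end{assertion}

\begin{proof}
We use induction on $y$. If $y<K^2$, run both chains to $W=1$; then $y^\delta\leq e^{1/3}<2$. Otherwise put $a:=\lfloor y/K\rfloor\geq K$ and run both chains until they enter $[1,a]$, with maximally coupled entrance points. Let $Y$ be the smaller entrance point. By (i), $\mmp\{a/Y\geq u\}\leq2Mu^{-\beta}$, so $\me(a/Y)^{\beta/2}\leq3M$. As $y/a\leq K^2$, Jensen's inequality gives
$$\me(y/Y)^\delta\leq K^{2\delta}(3M)^{2\delta/\beta}=e^{h/3}\leq1+h/2.$$
On the event $E$ that the entrance points agree we stop. Otherwise we apply the induction hypothesis to them. Since $\mmp(E)\geq h$ and $y/Y\geq1$,
$$\me(y/W)^\delta\leq\me\big[(y/Y)^\delta(2-1_E)\big]\leq2+h-h=2.$$
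\end{proof}

This construction has a bounded number of rounds. In each round, given the past of both chains, either chain is a copy of $Z$ run up to an entrance time. The strong Markov property and optional stopping therefore apply to each of the two stopped chains.

\begin{assertion}\label{zero}
Under \eqref{P} there is $z_0\in(0,1)$ with $z_0\geq c/(\rho\log^4L)$ such that all $f_x$ are analytic and free of zeros on $|z|\leq z_0$. The branches of the logarithm vanishing at $0$ satisfy there
\begin{equation}\label{logf}
|\log f_x(z)-\log f_y(z)|\leq1+\log\frac{m(x)}{m(y)},\qquad y\leq x.
\end{equation}
Consequently, with $\kappa_j$ denoting the $j$th cumulant,
\begin{gather}
|\kappa_j(V_x)|\leq j!\,z_0^{-j}(1+\log m(x)),\qquad|v(x)-v(y)|\leq z_0^{-1}(1+\log(x/y)),\label{cum}\\
\Var V_x\geq\me V_x\geq\log m(x)-3/z_0.\label{low}
\end{gather}
\end{assertion}

\begin{proof}
By \eqref{skip} and Proposition \ref{overlap}, Proposition \ref{coupling} applies with $\delta\geq c/\log^4L$. Put $u:=\log(1+1/\rho)\geq1/(2\rho)$ and $z_0:=u\delta/120$. Lemma \ref{basic}(d) gives $f_x(u)\leq m(x)$, so $f_x$ is analytic for $|z|<u$.

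Call a pair $y<x$ {\it close} if $m(x)^\delta\leq4m(y)^\delta$. Consecutive integers are close, since $m(k+1)\leq2m(k)$. Any $y<x$ are joined by a sequence of at most $1+\delta\log_2(m(x)/m(y))$ close pairs. Indeed, move repeatedly to the smallest close point not below $y$; each move but the last divides $m^\delta$ by more than $2$.

Fix $|z|\leq z_0$. We show by induction on $x$ that $f_x(z)\neq0$ and that $|f_x(z)/f_y(z)-1|\leq1/4$ for all close pairs $y<x$. We have $f_1=1$. Let $y<x$ be close, and let $X,X'$ count the zero increments of the two coupled chains before they are stopped. Then
$$f_x(z)-f_y(z)=\me\big[(e^{zX}-e^{zX'})f_W(z)\big].$$
The induction hypothesis and $\log_2(4/3)<1/2$ give
$$\Big|\frac{f_W(z)}{f_y(z)}\Big|\leq\Big(\frac43\Big)^{1+\delta\log_2(m(y)/m(W))}\leq\frac43\Big(\frac yW\Big)^{\delta/2},$$
so this ratio has $L^2$ norm at most $4\sqrt2/3$. By Lemma \ref{basic}(d) and Jensen's inequality, $\me(e^{uX}m(W)/m(x))^\delta\leq1$. Also $\me(m(x)/m(W))^\delta\leq8$. The Cauchy--Schwarz inequality yields $\me e^{u\delta X/2}\leq3$. By convexity $|e^{zX}-1|\leq e^{u\delta X/4}/30$, so $e^{zX}-1$ has $L^2$ norm at most $\sqrt3/30$. The same holds for $X'$. Hence
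$$\Big|\frac{f_x(z)}{f_y(z)}-1\Big|\leq\frac{4\sqrt2}3\cdot\frac{\sqrt3}{15}<\frac14,$$
and the choice $y=x-1$ shows that $f_x(z)\neq0$.

For close pairs we thus have $|\log f_x-\log f_y|\leq\log(4/3)$. Summation along a joining sequence proves \eqref{logf}, and Cauchy's estimates give \eqref{cum}. To get \eqref{low}, average the second inequality in \eqref{cum} over $y\leq x$, and use $x^{-1}\sum_{y\leq x}\log(x/y)\leq1$ and Lemma \ref{basic}(c).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(a) We use Theorem 1 of Janson \cite{J}: if random variables have mean $0$, variance $1$ and all moments, and for some $j_0$ their cumulants of each order $j\geq j_0$ tend to $0$, then they converge to $\mathcal N(0,1)$ in law and with all moments.

Choose $\varepsilon$ and $\gamma<1/2$ such that $L_\varepsilon(n)\log^4L_\varepsilon(n)=O((\log m(n))^\gamma)$. Apply Proposition \ref{zero} to $\xi\wedge n$. By \eqref{decay}, $1/z_0=O((\log m(n))^\gamma)$. Hence \eqref{low} gives $\Var V_n\geq\frac12\log m(n)$ for large $n$, and \eqref{cum} gives
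$$\kappa_j(V_n^*)=O\big((\log m(n))^{1-j(1/2-\gamma)}\big).$$
This tends to $0$ for all sufficiently large $j$.

\medskip
(b) Fix $\gamma\in(1/2,\chi)$. Let $\varepsilon\in(0,1/4)$, and let $q_0$ be the tail of a step law with the given $p_1$ which agrees with $q$ from some $k_0\geq2$ on. We construct a tail $\tilde q$ which agrees with $q_0$ on $[1,k_0]$, agrees with $q$ eventually, and satisfies
\begin{equation}\label{ratio}
1-2\varepsilon\leq\tilde q(j)/q(j)\leq(1-2\varepsilon)^{-1},\qquad j>k_0.
\end{equation}
Moreover, for some barrier $n$, the law of an affine image of the corresponding $V_n$ will be as close as we wish to a fixed two-point law.

This suffices. Repeat the construction with $\varepsilon\to0$, each time taking $k_0$ beyond the previous barrier and all previous changes. The resulting tail is equivalent to $q$. Since the law of $V_n$ depends only on the tail on $[1,n]$, a normalized subsequence of $(V_n)$ has a nondegenerate two-point limit. The convergence of types theorem then excludes a normal limit.

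{\it A flat stretch.} There are arbitrarily large $n$ with $L:=L_\varepsilon(n)\geq(\log m(n))^\gamma$. Let $k$ be the least integer with $L_\varepsilon(k)=L$. Along this sequence $k,L\to\infty$, and
$$L\geq(\log m(k))^\gamma,\qquad\lambda((L-1)k)>(1-\varepsilon)\lambda(k).$$
Below, limits are taken along this sequence, and constants may depend on $\varepsilon$, $k_0$ and $q_0$ but not on $k$. Put $N:=(L-1)k$ and $b:=\lfloor N/4\rfloor$. From
$$(1-\varepsilon)N\lambda(k)<m(N)\leq2b\lambda(k)+(N-2b)q(2b)$$
we obtain
\begin{equation}\label{flat}
(1-2\varepsilon)\lambda(k)\leq q(2b)\leq q(k)\leq\lambda(k).
\end{equation}

{\it The new law up to $k$.} Tildes will refer to the new law. Let $I:=\lceil\log_2L\rceil$ and $\bar\xi:=2^{-\iota}\xi$, where $\iota$ is uniform on $\{0,\ldots,I-1\}$ and independent of $\xi$. Put
$$\tilde q(j):=(1-\varepsilon)q(j)+\varepsilon\mmp\{\bar\xi\geq j\},\qquad k_0<j\leq k.$$
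This is nonincreasing and lies between $(1-\varepsilon)q(j)$ and $q(j)$. Thus $\tilde m\asymp m$ on $[1,k]$. Iterating \eqref{P} for $\xi\wedge k$, we see that $\tilde\xi\wedge k$ satisfies \eqref{P} with $L$ replaced by a fixed power of $L$.

For $2\leq x\leq k$ and $y:=\lfloor x/2\rfloor$,
$$\me[\bar\xi;\bar\xi<x]\geq\me\Big[\bar\xi\wedge y-\frac{\bar\xi\wedge2y}2\Big]=\frac yI\big(\lambda(y)-\lambda(2^Iy)\big)\geq\frac{\varepsilon m(x)}{3I}.$$
On the other hand $\tilde p_j\geq\varepsilon\mmp\{j\leq\bar\xi<j+1\}$ for $k_0<j<k$. So the left side is at most $k_0+1+2\tilde G(x)/\varepsilon\leq C\tilde G(x)$. It follows that $\tilde\xi\wedge k$ has $\rho\leq C\log L$, and Proposition \ref{zero} applies to it with
\begin{equation}\label{z0}
1/z_0\leq C\log^5L.
\end{equation}

{\it The new law beyond $k$.} Put $T:=b/\tilde G(k)$ and $B:=T\tilde q(k)$. By \eqref{flat}, $\tilde G(k)\leq Cm(k)\leq Ck\tilde q(k)$, so $T\geq B\geq cL$. Define
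$$\tilde q(j):=\begin{cases}\tilde q(k),&k<j\leq b,\\ \tilde q(k)-1/T,&b<j\leq2b,\\ \min\{\tilde q(2b),q(j)\},&j>2b.\end{cases}$$
This is a tail which agrees with $q$ eventually. As $1/T=o(\tilde q(k))$, \eqref{flat} shows that \eqref{ratio} holds for large $k$. The only atom of the new law in $[k,2b)$ is $b$, of mass $1/T$.

{\it The barrier $2b$.} Start the new chain at $2b$, and let $\tau$ be its entrance time into $[1,k]$. Among the first $\lfloor tT\rfloor$ steps, those smaller than $k$ have a sum with mean $(t+o(1))b$ and variance at most $tkb=o(b^2)$. The number of the other steps is binomial with mean $(t+o(1))B$. These two quantities, divided by $b$ and $B$ respectively, tend to $t$ in probability, and by monotonicity they do so locally uniformly in $t$. The time of the first step equal to $b$, divided by $T$, converges in law to a standard exponential variable $\mathcal E$.

Up to time $\tau$ all steps smaller than $k$ are accepted. All other steps are rejected, except that the first step equal to $b$ is accepted if it arrives while $Z>b$. In the limit this happens exactly when $\mathcal E<1$. The small steps then have to cover the distance $(1+o(1))b$, and otherwise they have to cover $(2+o(1))b$. Therefore
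$$V(\tau)/B\dod1+1_{\{\mathcal E>1\}}.$$

It remains to control the zero increments after $\tau$. The bound in Lemma \ref{basic}(b) with $a=k$ involves only the law of $\tilde\xi\wedge k$. So \eqref{skip} holds for $Z_\tau$ with the parameters of that law, and $\me\log(k/Z_\tau)\leq C\log^2L$. Now \eqref{cum} and \eqref{z0} give
$$\me|V_{2b}-V(\tau)-\tilde v(k)|\leq C(\log L)^7\sqrt{\log m(k)}\leq C(\log L)^7L^{1/(2\gamma)}=o(B).$$
Hence $(V_{2b}-\tilde v(k))/B\dod1+1_{\{\mathcal E>1\}}$, as required. \qed

\subsection{Proof of Theorem \ref{rate}}

From now on constants may depend on the step law. The hypothesis implies $\rho<\infty$. By \eqref{lam}, $\lambda(k)-\lambda(2k)\geq G(k+1)/(2k)\geq\lambda(k)/(2\rho)$. So \eqref{P} holds with $L=2$, whence $\chi=0$ and $z_0$ does not depend on $n$. Relations \eqref{cum} and \eqref{low} give $\me V_n\asymp s_n^2\asymp\log m(n)$, where $s_n^2:=\Var V_n$. Summing the cumulant series we find
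$$|\log\me e^{itV_n^*}+t^2/2|\leq C|t|^3/s_n\leq t^2/4,\qquad|t|\leq cs_n.$$
In this range $|\me e^{itV_n^*}-e^{-t^2/2}|\leq C|t|^3e^{-t^2/4}/s_n$. Esseen's smoothing inequality \cite[XVI.3]{F} bounds the Kolmogorov distance by $C/s_n$.

Conversely, $V_n$ is integer-valued, so by Chebyshev's inequality it has an atom of mass at least $c/s_n$. Its Kolmogorov distance from any continuous law is at least half of that mass. \qed

\subsection{Proof of Theorem \ref{const}}

In cases (a) and (b) we have $nq(n)/m(n)\to1-\alpha$ and $nq(n)/m(n)\to0$, respectively. Thus Theorem \ref{rate} applies, and only the moments have to be computed.

For $z\in(0,z_0)$ and $x\geq2$, conditioning on the first step gives
$$(1-e^zq(x))f_x(z)=\sum_{j<x}p_jf_{x-j}(z).$$
Induction on $x$ yields the following comparison for a positive function $g$. If $Dg\geq(e^z-1)qg$ eventually, then $f_x(z)=O(g(x))$. If $Dg\leq(e^z-1)qg$ eventually, then $g(x)=O(f_x(z))$.

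\medskip
(a) For $g(x)=x^s$, $s>0$, Potter's bounds and dominated convergence give
\begin{equation}\label{mellin}
\frac{Dg(x)}{q(x)g(x)}=\int_0^1s(1-t)^{s-1}\Big(\frac{q(tx)}{q(x)}-1\Big)\dd t\to\int_0^1s(1-t)^{s-1}(t^{-\alpha}-1)\dd t=\frac1{\me\eta^s}-1.
\end{equation}
Let $s(z)$ be the inverse of the increasing function $s\mapsto-\log\me\eta^s=\mu_\alpha s-\sigma_\alpha^2s^2/2+O(s^3)$. By comparison, $\log f_n(z)/\log n\to s(z)$ for $z\in(0,z_0)$. By \eqref{logf} these functions are uniformly bounded on $|z|\leq z_0$. Vitali's theorem shows that their derivatives at $0$ converge. It remains to note that $s'(0)=\mu_\alpha^{-1}$ and $s''(0)=\sigma_\alpha^2\mu_\alpha^{-3}$.

\medskip
(b) For $g=m^s$ with $0<s\leq1$, concavity gives $Dg\geq sqg\,G/m$, and $G/m\to1$. For $g=\exp((e^z-1)v)$, the inequality $1-e^{-u}\leq u$ gives $Dg\leq(e^z-1)gDv=(e^z-1)qg$. By comparison and \eqref{low}, $\log f_n(z)/\log m(n)\to e^z-1$ for small $z>0$. As in (a), it follows that $\Var V_n\sim\log m(n)$.

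The lower bound for the mean is \eqref{low}. For the upper bound we use the test function of Karp, Upfal and Wigderson \cite{KUW}, here $g(x):=\sum_{k=2}^xq(k)/G(k)$. Its increments are nonincreasing, so $Dg\geq q$. By \eqref{kac},
$$\me V_n\leq g(n)=\sum_{k=2}^n\Big(\frac{q(k)}{m(k)}+\frac{kq(k)^2}{m(k)G(k)}\Big)\leq\log m(n)+\rho\sum_{k=2}^n\frac{kq(k)^2}{m(k)^2}.$$

\medskip
(c) By Karamata's theorem, $\ell(x):=G(x)/x\sim xp_x$ and $r=q/\ell$ are slowly varying, and $r\to\infty$. Put $g_i(x):=\sum_{k=2}^xr(k)^i/k$. The same theorem gives $r(n)^2=o(g_2(n))$. Hence $g_3=o(g_2^{3/2})$ and $g_4=o(g_2^2)$. For $i,k\in\{1,2,3\}$,
\begin{equation}\label{zeta}
\frac{D_kg_i(x)}{\ell(x)r(x)^{ik}}\to\int_0^1|\log(1-t)|^k\frac{\dd t}t=k!\,\zeta(k+1).
\end{equation}
This follows by dominated convergence, since for $t=j/x$ Potter's bounds give $xp_j\leq C\ell(x)t^{-3/2}$ and $g_i(x)-g_i(x-j)\leq Cr(x)^it(1-t)^{-1/4}$.

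We next check the hypotheses of Proposition \ref{coupling}. For large $a$, $y>a$ and $i\leq a/2$ we have $p_y/2\leq p_{y-i}\leq3p_y$. By \eqref{HU}, the numbers $H_a(x,i)$, $i\leq a/2$, agree within a factor $6$. This proves (i) with $\beta=1$ and $M=18$. Fix a large $K\geq72$, and let $a\geq K$, $x\geq Ka$. By (i), with probability at least $1/2$ the chain enters $[1,Ka]$ above $2a$. From there it spends an expected time at least $a/G(Ka)$ in $(a,Ka]$, because its mean decrement there is at most $G(Ka)$. Hence, for $i\leq a/2$,
$$H_a(x,i)\geq\frac a{4G(Ka)}\min_{a<y\leq Ka}p_y\geq\frac ca,$$
which proves (ii).

We claim that, for $i=1,2$ and the chain started at $n$,
\begin{equation}\label{varA}
|\varphi|\leq\ell r^i\quad\Longrightarrow\quad\Var A[\varphi]\leq Cg_{2i}(n).
\end{equation}
Put $B_j:=(2^j,2^{j+1}]$ and $F(x):=\me_xA[\varphi]$. By Lemma \ref{basic}(a) and \eqref{kac}, $A[|\varphi|1_{B_j}]$ has $L^2$ norm at most $Cr(2^{j+1})^i$ for every starting point. Couple the chains started at $x$ and $y\leq x$. They can visit $B_j$ before being stopped only if $W\leq2^{j+1}$, an event of probability at most $2(2^{j+1}/y)^\delta$. The Cauchy--Schwarz inequality and Potter's bounds give
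$$|F(x)-F(y)|\leq C\sum_{2^j<x}r(2^{j+1})^i(2^j/y)^{\delta/2}\leq Cr(x)^i(x/y)^{\delta/2}.$$
Consider the martingale $\sum_{s<t}\varphi(Z_s)+F(Z_t)$, stopped at absorption. Its increment between the entrance times into $[1,2^{j+1}]$ and $[1,2^j]$ vanishes if $B_j$ is not visited. By the preceding bounds and (i), this increment has $L^2$ norm at most $Cr(2^{j+1})^i$. Orthogonality of the increments proves \eqref{varA}.

Now use \eqref{dec} with $g:=g_1/\zeta(2)$, and put $s_n^2:=2\zeta(3)\zeta(2)^{-3}g_2(n)$. By \eqref{zeta},
$$q\sim Dg,\qquad\varphi=o(\ell r),\qquad w\sim2\zeta(3)\zeta(2)^{-3}Dg_2=O(\ell r^2).$$
Any fixed finite set of states contributes $O(1)$ in $L^2$ to an additive functional. Thus \eqref{kac} and \eqref{varA} yield
$$\me V_n\sim g(n),\quad\Var A[\varphi]=o(s_n^2),\quad\me_nA[w]\sim s_n^2,\quad\Var A[w]=O(g_4(n))=o(s_n^4).$$
In particular $\Var V_n\sim s_n^2$, and $A[w]/s_n^2\to1$ in probability. The conditional third absolute moments of the martingale differences are $O(\ell r^3)=O(Dg_3)$, so their expected sum is $O(g_3(n))=o(s_n^3)$. These are the variance and Lyapunov conditions of the martingale central limit theorem \cite[Corollary 3.1]{HH}. Hence $\mathcal M/s_n\dod\mathcal N(0,1)$, and the same holds for $V_n^*$. \qed

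\subsection{Proof of Theorem \ref{center}}

Theorems \ref{rate} and \ref{const}(a) apply, and \eqref{skip} holds with fixed $\rho$ and $\beta$. The range of $\theta$ lies in a compact subinterval of $(0,1)$; put $\theta^*:=\sup\theta$. Expanding the last identity in \eqref{mellin} at $s=0$ gives, for every $\alpha\in(0,1)$,
\begin{equation}\label{ints}
\int_0^1\frac{t^{-\alpha}-1}{1-t}\dd t=\mu_\alpha,\qquad\int_0^12|\log(1-t)|\frac{t^{-\alpha}-1}{1-t}\dd t=\sigma_\alpha^2-\mu_\alpha^2.
\end{equation}
Use \eqref{dec} with $g(x):=\int_1^x(u\mu_{\theta(u)})^{-1}\dd u$. We have
\begin{equation}\label{Dg}
Dg(x)=\int_1^x\frac{\mmp\{1\leq x-\xi\leq u\}}{u\mu_{\theta(u)}}\dd u=\int_0^{1-1/x}\frac{q(tx)-q(x)}{(1-t)\mu_{\theta((1-t)x)}}\dd t.
\end{equation}
Let $x\in B_j=(2^j,2^{j+1}]$ with $j$ large. Put $t_j:=j^{-d}$, where $d:=3/\min(\beta,1-\theta^*)$, and $\omega_j:=|\theta(2^{j+1})-\theta(t_j2^j)|$. Split the last integral into three parts.

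Since $q(tx)\leq Ct^{-\theta^*}q(x)$, the range $t<t_j$ contributes $O(j^{-3}q(x))$.

For $t_j\leq t\leq1-t_j$ we have $\mu_{\theta((1-t)x)}=\mu_{\theta(x)}+O(\omega_j)$ and
$$q(tx)/q(x)=t^{-\theta(x)}+O\big(t^{-\theta^*}(\omega_j|\log t|+j^{-\gamma})\big).$$
By \eqref{ints}, this range contributes $q(x)(1+O(\omega_j+j^{-\gamma}\log j+j^{-3}))$.

The range $t>1-t_j$ is estimated on average, using the first integral in \eqref{Dg}. For $n>2^j$, its contribution, multiplied by $U(n,x)$ and summed over $x\in B_j$, is at most
$$C\int_1^{t_j2^{j+1}}H_{2^j}(n,[1,u])\frac{\dd u}u\leq Ct_j^\beta\leq Cj^{-3}.$$

Lemma \ref{basic}(a) gives $\sum_{x\in B_j}U(n,x)q(x)\leq2\rho$. Altogether, for $\varphi=q-Dg$,
\begin{equation}\label{err}
\me_nA[|\varphi|]\leq C+C\sum_{j_0\leq j\leq\log_2n}(\omega_j+j^{-\gamma}\log j),
\end{equation}
where $j_0$ is a constant. Each point lies in $O(\log\log n)$ of the intervals $[t_j2^j,2^{j+1}]$, $j\leq\log_2n$. As $\theta$ is monotone, $\sum\omega_j=O(\log\log n)$. Since $\gamma>1/2$, we conclude that $\me V_n=g(n)+o(\sqrt{\log n})$.

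By Theorem \ref{const}(a), \eqref{MV} is now equivalent to $g(n)-\mu_\alpha^{-1}\log n=o(\sqrt{\log n})$. The function $\alpha-\theta$ has constant sign, and $a\mapsto\mu_a$ has a positive continuous derivative. Hence
$$|g(n)-\mu_\alpha^{-1}\log n|\asymp\Big|\int_1^n(\alpha-\theta(u))\frac{\dd u}u\Big|=|\log(n^\alpha q(n))|+O(1),$$
which proves the stated equivalence.

Finally, let $\theta\equiv\alpha$ and $\gamma>1$. By \eqref{err} and \eqref{kac}, $A[|\varphi|]$ is bounded in $L^2$, and $\me V_n=\mu_\alpha^{-1}\log n+O(1)$. The function $D_2g$ is given by the last integral in \eqref{Dg} with the extra factor $2\mu_\alpha^{-1}|\log(1-t)|$. The same splitting applies, and each error grows by at most a factor $C\log j$, so the errors remain summable. By \eqref{dec} and \eqref{ints},
$$\me\mathcal M^2=\sigma_\alpha^2\mu_\alpha^{-2}\me V_n+O(1),\qquad\sqrt{\Var V_n}=\sqrt{\sigma_\alpha^2\mu_\alpha^{-3}\log n}+O(1).$$
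Thus the centering and the scale in \eqref{MV} differ by $O(1)$ from those in $V_n^*$. This changes the Kolmogorov distance by $O((\log n)^{-1/2})$. The lower bound in the proof of Theorem \ref{rate} holds for any normalization. \qed

\section{Appendix}

The following lemma was used in Proposition \ref{overlap} to pass from an averaged starting point to a fixed one. Its proof begins with a lower bound for the characteristic exponent in terms of truncated moments. Bounds of this kind are familiar in the potential theory of random walks; compare \cite[Section 2]{U}.

\begin{lemma}\label{smooth}
Under \eqref{P}, for positive integers $a,d\leq b\leq x$,
$$\|H_a(x,\cdot)-H_a(x+d,\cdot)\|\leq CL^3(b/x)^{\beta/3}.$$
\end{lemma}

\begin{proof}
Let $\phi(t):=\me e^{it\xi}$. For $0<|t|\leq\pi$ put $k=k_t:=\lfloor1/|t|\rfloor+1\leq5/|t|$. We claim that
\begin{equation}\label{four}
|1-\phi(t)|\geq\lambda(k_t)/(32\rho^2).
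\end{equation}
We may take $t>0$. If $t>1$, then $k=1$ and $|1-\phi(t)|\geq p_1(1-\cos1)\geq1/(3\rho)$. If $t\leq1$, then
$$\me[\sin t\xi;\xi<k]\geq tG(k)/2\geq\lambda(k)/(2\rho).$$
The Cauchy--Schwarz inequality and $\sin^2u\leq2(1-\cos u)$ give
$$\me[|\sin t\xi|;\xi\geq k]\leq\big(2\lambda(k)|1-\phi(t)|\big)^{1/2}.$$
So $y:=|1-\phi(t)|/\lambda(k)$ satisfies $y+\sqrt{2y}\geq1/(2\rho)$, and \eqref{four} follows.

The lemma is trivial for $b>x/2$, so let $b\leq x/2$. Put $N:=\lceil b^{1/3}x^{2/3}\rceil\leq x$. Let $\nu$ be the sum of $l:=\lceil3/\beta\rceil$ independent geometric variables on $\{0,1,\ldots\}$, each with mean $u:=64\rho^2/\lambda(N)$, and let $\nu$ be independent of the steps. The sum $S:=\xi_1+\cdots+\xi_\nu$ has characteristic function $(1+u(1-\phi(t)))^{-l}$.

For $5/N\leq|t|\leq\pi$, \eqref{decay} and \eqref{four} give $u|1-\phi(t)|\geq(N|t|/5)^\beta$. Since ${\rm Re}(1-\phi)\geq0$, it follows that $|\me e^{itS}|\leq\min\{1,(N|t|/5)^{-3}\}$ on $[-\pi,\pi]$. Fourier inversion yields
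$$|\mmp\{S=j\}-\mmp\{S=j+d\}|\leq Cd/N^2\qquad\text{for all }j.$$
Moreover, by \eqref{decay},
$$\mmp\{S\geq x/2\}\leq\frac{2\me(S\wedge x)}x\leq2lu\lambda(x)\leq CL^3(N/x)^\beta.$$

Let $0\leq j<x/2$. If $S=j$, the chain started at $x$ accepts its first $\nu$ steps and arrives at $x-j>a$. If $S=j+d$, the chain started at $x+d$ does the same. Hence both entrance laws dominate
$$\sum_{0\leq j<x/2}\min\big(\mmp\{S=j\},\mmp\{S=j+d\}\big)H_a(x-j,\cdot).$$
This measure has mass at least $1-CL^3(N/x)^\beta-Cbx/N^2\geq1-CL^3(b/x)^{\beta/3}$.
\end{proof}

\end{document}
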